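\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\lcsc}{l.c.s.c.\@\xspace}
\newcommand{\defbold}{\textbf}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Abelian minimal closed normal subgroups: a short proof]{A short proof of the classification of the abelian minimal closed normal subgroups of locally compact second-countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reid determined the topologically characteristically simple abelian groups that are locally compact and second-countable, realized each of them as the monolith of a soluble group of derived length at most $3$, and decided when that group can be compactly generated. We give a short proof of the whole theorem, assuming only Pontryagin duality and two textbook structure theorems. The main case, that of the local direct powers of $\Qb_p$, comes down to summing a $p$-adic series and making one unitriangular change of coordinates. All the soluble groups come from one construction and its dual.
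\end{abstract}

\maketitle

\section{Introduction}

A topological group is \defbold{topologically characteristically simple} if it has exactly two closed characteristic subgroups, the trivial subgroup and itself. Every \defbold{minimal closed normal subgroup} of a topological group $G$, meaning a minimal member of the set of nontrivial closed normal subgroups, has this property. The intersection of all members of that set is the \defbold{monolith} $\Mon(G)$.

Our purpose is to simplify the proof of the following theorem on locally compact second-countable (\lcsc) groups.

\begin{thm}[{Reid \cite[Theorem~1.1]{Reid}}]\label{mainthm}
Let $n$ range over the positive integers and $p$ over the primes.
\begin{enumerate}[(i)]
\item For each group $A$ in the list
\[
C^n_p; \quad C^{\aleph_0}_p; \quad C^{(\aleph_0)}_p; \quad C^{\aleph_0}_p \oplus C^{(\aleph_0)}_p; \quad \Rb^n; \quad \Qb^{(\aleph_0)}; \quad \widehat{\Qb}^{\aleph_0}; \quad \Qb^n_p; \quad \Qb_p(\aleph_0),
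\]
there is a compactly generated \lcsc group $G$, soluble of derived length at most $3$, with $\Mon(G) \cong A$.
\item If $A$ is $\Qb^n$ or $\widehat{\Qb}^n$, there is an \lcsc group $G$, soluble of derived length at most $3$, with $\Mon(G) \cong A$. However, no compactly generated \lcsc group has a minimal closed normal subgroup isomorphic to $A$.
\item Up to isomorphism, there are no topologically characteristically simple abelian \lcsc groups other than those in (i) and (ii).
\end{enumerate}
\end{thm}

In this statement, an exponent $\kappa$ indicates a direct product, an exponent $(\kappa)$ a discrete direct sum, and a hat the Pontryagin dual; the group $\Qb$ is discrete. The group $\Qb_p(\kappa)$ consists of the vectors in $\Qb_p^\kappa$ having only finitely many coordinates outside $\Zb_p$, topologized so that the compact group $\Zb_p^\kappa$ is an open subgroup. Thus $\Qb_p(n) = \Qb_p^n$.

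\subsection{Context}

The only earlier proof of Theorem~\ref{mainthm} known to us is the one in \cite{Reid}. It divides the groups into five families, and characterizes and realizes each family in turn. The substantial step is the characterization of $\Qb_p(\kappa)$ in \cite[Proposition~3.11]{Reid}. We keep Reid's reduction by means of characteristic subgroups, and also his idea of looking for a triangular basis of a compact open subgroup $U$ that consists of divisible elements of $A$. The savings are as follows.

\emph{Recognizing $\Qb_p(\kappa)$.} In \cite{Reid}, divisible elements are supplied by a lifting theorem quoted from the literature. The basis is then extracted from a chain of finite-rank submodules of $U$, which must first be replaced by pure submodules and split off using projectivity. The coordinates are reordered infinitely often along the way, and finite rank is treated separately. We replace all this by the identity
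\[
A = D + U_m,
\]
where $D$ is the divisible part of $A$ and $U_m$ is the subgroup of $U = \Zb_p^\kappa$ on which the first $m$ coordinates vanish. The identity is proved by summing a series. It lets us prescribe finitely many coordinates of a divisible element \emph{exactly}, and so the basis can be written down in the original order of the coordinates, whatever the rank (Proposition~\ref{prop:Qp}).

\emph{Constructing the monoliths.} One argument about a shift and diagonal matrices (Proposition~\ref{prop:monomial}) replaces the separate constructions in \cite[Section~3]{Reid} and the appeal made there to a theorem of P.~Hall \cite{Hall}. Our construction is modelled on Reid's wreath products, and the diagonal matrix of primes used for $\Qb^{(\aleph_0)}$ is Hall's. In every case of (i) we obtain $G = A \rtimes H$ with $H$ discrete, metabelian and generated by at most three elements.

\emph{Excluding $\Qb^n$ and $\widehat{\Qb}^n$.} Like Reid, we use Hall's argument on denominators together with duality. We apply it directly to a compact generating set, so there is no need to prove that centralizers are open (Proposition~\ref{prop:obstruction}).

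Finally, the characterizations of the other four families are not needed: once the $p$-adic case is settled, the classification can be read off from one open subgroup (Section~\ref{sec:classification}).

There are also older antecedents. Summing a series of successive approximations is a standard device for complete modules. The alternation by which we choose the basis is in the spirit of Mackey's construction of dual bases for a pairing of countable-dimensional vector spaces \cite{Mackey}. As pointed out in \cite[Section~2.1]{CT}, the groups $\Qb_p(\kappa)$ already occur in the classification of self-dual torsion-free metrizable locally compact abelian groups by Rajagopalan and Soundararajan \cite{RS}; see also Wu \cite{Wu}. That classification assumes self-duality, which is not known in advance in our situation. We do not use it, and have not compared its proofs with ours.

\section{Preliminaries}

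\subsection{Notation and terminology}

Topological groups are Hausdorff, and their isomorphisms and automorphisms are homeomorphisms. Abelian groups are usually written additively. We put $\Nb = \{1,2,\dots\}$, and for $\kappa \in \Nb \cup \{\aleph_0\}$ we write $C_\kappa$ for the cyclic group of order $\kappa$. For a field $\Kb$ and a set $I$, the $i$-th coordinate of $x \in \Kb^I$ is $x(i)$, and $e_i$ is the vector with $1$ in position $i$ and $0$ elsewhere. A subgroup $H \le \Aut(A)$ is \defbold{irreducible} if $A \neq \{0\}$ and the only closed $H$-invariant subgroups of $A$ are $\{0\}$ and $A$.

\subsection{Structure theory and duality}

We rely on the following classical results.

\begin{thm}[{Pontryagin duality; see \cite[\S\S23--24]{HR} and \cite[Theorem~29]{Morris}}]\label{thm:duality}
A locally compact abelian group $A$ is naturally isomorphic to its double dual, and taking annihilators is an inclusion-reversing bijection between the closed subgroups of $A$ and those of $\widehat{A}$. If $A$ is second-countable, so is $\widehat{A}$. Duality interchanges compact and discrete groups, takes a discrete direct sum to the product of the duals, and takes a discrete torsion-free group to a connected group.
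\end{thm}

\begin{thm}\label{thm:structure}\
\begin{enumerate}[(i)]
\item \emph{(\cite[Theorem~25]{Morris})} In a locally compact abelian group, some open subgroup is isomorphic to $\Rb^r \times L$, with $r \ge 0$ an integer and $L$ compact.
\item \emph{(\cite[Theorem~25.8]{HR})} A torsion-free compact abelian group is isomorphic to $\widehat{\Qb}^{\kappa} \times \prod_p \Zb_p^{\kappa_p}$ for suitable cardinals $\kappa$ and $\kappa_p$, where $p$ runs over the primes.
\end{enumerate}
\end{thm}

\section{The families of abelian groups}\label{sec:families}

We first realize all the groups of Theorem~\ref{mainthm} as monoliths. We then treat the two exceptional series, and finally give a criterion for a group to be $\Qb_p(\kappa)$.

\subsection{Monoliths of soluble groups}

\begin{lem}\label{lem:monolith}
Let $A$ be an abelian \lcsc group and let $H \le \Aut(A)$ be countable and irreducible. Give $H$ the discrete topology. Then the \lcsc group $G = A \rtimes H$ has monolith $A$. If $H$ is finitely generated, then $G$ is compactly generated.
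\end{lem}

\begin{proof}
Let $N$ be a closed normal subgroup of $G$ that does not contain $A$. By irreducibility $N \cap A$ is trivial, so $N$ centralizes $A$. As $H$ acts faithfully, $A$ is its own centralizer, and hence $N$ is trivial. Thus $\Mon(G) = A$.

Let $S \neq \{0\}$ be a compact neighbourhood of $0$ in $A$. The images of $S$ under $H$ generate a nonzero invariant subgroup of $A$ that is open, hence closed, hence equal to $A$. So $G$ is generated by $S$ together with any generating set of $H$.
\end{proof}

\begin{prop}\label{prop:monomial}
For each group $A$ in Theorem~\ref{mainthm}(i) or (ii), there is a countable metabelian irreducible subgroup $H \le \Aut(A)$. For the groups in (i), we can take $H$ to be generated by at most three elements.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:duality}, a faithful irreducible action on $A$ induces one on $\widehat{A}$. We may therefore omit $C_p^{\aleph_0}$ and $\widehat{\Qb}^{\kappa}$. Each remaining group $A$ is, in the evident way, a group of functions from a cyclic group $I$ to a locally compact field $\Kb$, as in the table below, where $\kappa \in \Nb \cup \{\aleph_0\}$. The finitely supported functions form a dense subgroup of $A$. The table also specifies an element $\lambda \in \Kb^*$ and a dense subring $R$ of $\Kb$.
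\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
A & \Kb & I & \lambda & R \\ \hline
C_p^n & \Fb_{p^n} & \{0\} & \text{a generator of } \Kb^* & \Kb \\
C_p^{(\aleph_0)} & \Fb_{p^2} & \Zb & \text{a generator of } \Kb^* & \Kb \\
C_p^{\aleph_0} \oplus C_p^{(\aleph_0)} & \Fb_p((t)) & \{0\} & t & \Fb_p[t,t^{-1}] \\
\Rb^n & \Rb & C_n & 2 & \Zb[1/2] \\
\Qb_p(\kappa) & \Qb_p & C_\kappa & p & \Zb[1/p] \\
\Qb^{(\kappa)} & \Qb & C_\kappa & 2 & \Qb
\end{array}
\]

Let $H \le \Aut(A)$ be generated by the shift $\sigma$, where $(\sigma x)(i) = x(i-1)$, and the diagonal map $\delta$ that multiplies coordinate $0$ by $\lambda$ and fixes the other coordinates. In the last row we add further diagonal generators: for $\Qb^{(\aleph_0)}$, one map whose diagonal entries enumerate the primes; for $\Qb^n$, multiplication by $q$ for every prime $q$. In all cases $H$ is countable, and its diagonal elements form an abelian normal subgroup with cyclic quotient.

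Let $N$ be a nonzero closed $H$-invariant subgroup of $A$, and consider the closed subgroup $J = \{c \in \Kb \mid ce_0 \in N\}$ of $\Kb$. If $|I| = 1$, then plainly $J \neq \{0\}$. Otherwise $\lambda \neq 1$; by shifting we find $x \in N$ with $x(0) \neq 0$, and
\[
\delta x - x = (\lambda-1)x(0)e_0
\]
again shows that $J \neq \{0\}$. Now $J$ is stable under multiplication by $\lambda^{\pm 1}$. In the last row it is also stable under $q^{\pm 1}$ for every prime $q$, since $H$ contains a diagonal map with entry $q$ in position $0$. Hence $RJ \subseteq J$ in every row, and so $J = \Kb$ by the density of $R$. Shifting shows that $N$ contains all finitely supported functions, whence $N = A$.
\end{proof}

\subsection{The groups $\Qb^n$ and $\widehat{\Qb}^n$}

\begin{prop}\label{prop:obstruction}
Let $G$ be a compactly generated topological group and let $M$ be a closed normal subgroup isomorphic to $\Qb^n$ or $\widehat{\Qb}^n$, where $n \in \Nb$. Then $M$ is not a minimal closed normal subgroup.
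\end{prop}

\begin{proof}
Let $V$ be $M$ or $\widehat{M}$ respectively, and identify $V$ with the discrete group $\Qb^n$. Conjugation induces an action of $G$ on $V$ by additive, hence $\Qb$-linear, maps. For each $v \in V$ the map $g \mapsto gv$ is continuous. (When $V = \widehat{M}$, this holds because $(g,x) \mapsto v(g^{-1}xg)$ is continuous on $G \times M$ and $\widehat{M}$ has the compact-open topology.)

Let $S = S^{-1}$ be a compact generating set of $G$. Each set $Se_i \subseteq V$ is compact, hence finite, so the matrices of the elements of $S$ have a common denominator $d$. The proper nonzero subgroup $\Zb[1/d]^n$ of $V$ is then invariant under $S$, and so under $G$. This subgroup, or its annihilator if $V = \widehat{M}$, is a proper nontrivial closed subgroup of $M$ that is normal in $G$.
\end{proof}

\subsection{The groups $\Qb_p(\kappa)$}

The next statement is a form of the main implication of \cite[Proposition~3.11]{Reid}.

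\begin{prop}\label{prop:Qp}
Let $A$ be a torsion-free abelian \lcsc group with an open subgroup $U \cong \Zb_p^\kappa$, where $\kappa \in \Nb \cup \{\aleph_0\}$. If $A/U$ is a $p$-group and $pA$ is dense in $A$, then $A \cong \Qb_p(\kappa)$.
\end{prop}

\begin{proof}
Write $U = \Zb_p^I$, where $I$ is $\{1,\dots,\kappa\}$ or $\Nb$. For $a \in A$ we have $p^ka \in U$ for large $k$. Since $A$ is torsion-free, $a \mapsto p^{-k}(p^ka)$ is an injective homomorphism $A \to \Qb_p^I$ that fixes $U$ pointwise. We regard $A$ as a subgroup of $\Qb_p^I$, while keeping its own topology. It is a $\Zb_p$-submodule, because $\Zb_p a = \Zb a + \Zb_p p^k a \subseteq \Zb a + U$ for large $k$. Consequently
\[
D = \bigcap_{k \ge 0} p^kA
\]
is a $\Qb_p$-subspace of $\Qb_p^I$. For $m \in \{0\} \cup I$, put $U_m = \{u \in U \mid u(i) = 0 \text{ for all } i \le m\}$.

\medskip
\emph{Claim 1: $A = D + U_m$ for every $m$.}

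The subgroup $pA + U_m$ is dense in $A$ and contains the open subgroup $pU + U_m$, so it equals $A$. Given $x_0 \in A$, we can thus choose $u_k \in U_m$ and $x_{k+1} \in A$ recursively so that $x_k = u_k + px_{k+1}$ for all $k \ge 0$. The series $s_k = \sum_{j \ge 0} p^j u_{k+j}$ converge in $U_m$ and satisfy the same recursion, $s_k = u_k + ps_{k+1}$. Hence $x_0 - s_0 = p^k(x_k - s_k)$ for all $k$. So $x_0 - s_0 \in D$, proving the claim.

\medskip
Call a list $a_1,\dots,a_k$, possibly empty, \defbold{triangular} if $a_i \in D \cap (e_i + U_i)$ for each $i$. By Claim~1, $D$ meets every coset of every $U_m$ in $A$. In particular, a triangular list of length less than $\kappa$ can always be lengthened.

\medskip
\emph{Claim 2: Given $x \in D$, every finite triangular list $a_1,\dots,a_k$ extends to a finite triangular list whose $\Qb_p$-span contains $x$.}

After subtracting multiples of $a_1,\dots,a_k$ in turn, we may assume that $x(i) = 0$ for $i \le k$. If now $x = 0$, there is nothing to do. Otherwise, since $x$ has a nonzero multiple in $U$, it has a coordinate $x(m)$ of least $p$-adic valuation, and $m > k$. Dividing by this coordinate, we may assume that $x \in U_k$ and $x(m) = 1$. Use Claim~1 to choose $a_i \in D \cap (e_i + U_m)$ for $k < i < m$, and put
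\[
a_m = x - \sum_{k<i<m} x(i)a_i.
\]
Then $a_m \in D \cap (e_m + U_m)$. So $a_1,\dots,a_m$ is triangular and its span contains $x$, proving the claim.

\medskip
The discrete group $A/U$ is countable, so by Claim~1 some sequence $(y_j)_{j \in \Nb}$ in $D$ meets every coset of $U$. Starting from the empty list, apply Claim~2 to $y_1,y_2,\dots$ in turn, and after each application lengthen the list by one term if its length is less than $\kappa$. This produces $a_i \in D \cap (e_i + U_i)$ for all $i \in I$, such that
\[
A = U + \operatorname{span}_{\Qb_p}\{a_i \mid i \in I\}.
\]
Define a linear map $T: \Qb_p^I \to \Qb_p^I$ by
\[
(Tx)(j) = x(j) + \sum_{i<j} x(i)a_i(j) \qquad (j \in I),
\]
so that $Te_i = a_i$. For any prescribed value of $Tx$, these equations can be solved uniquely for $x(1),x(2),\dots$ in succession, so $T$ is bijective. Since all $a_i(j)$ lie in $\Zb_p$, the same recursion shows that $T(U) = U$. The restriction of $T$ to the compact group $U$ is continuous, hence a homeomorphism. Finally, $T$ maps
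\[
\Qb_p(\kappa) = U + \operatorname{span}_{\Qb_p}\{e_i \mid i \in I\}
\]
onto $A$. As $U$ is open in both groups, this is an isomorphism of topological groups.
\end{proof}

\section{The classification}\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
With $H$ as in Proposition~\ref{prop:monomial}, the group $A \rtimes H$ is soluble of derived length at most $3$. Lemma~\ref{lem:monolith} therefore gives (i) and the first assertion of (ii). The second assertion of (ii) is contained in Proposition~\ref{prop:obstruction}.

For (iii), let $A$ be a topologically characteristically simple abelian \lcsc group, and take an open subgroup $U = \Rb^r \times L$ as in Theorem~\ref{thm:structure}(i). All cardinals appearing as exponents below are countable, because $A$ is second-countable.

Suppose first that $A$ has an element of prime order $p$. The closed characteristic subgroup $\{a \in A \mid pa = 0\}$ is then all of $A$. So $A$ is an $\Fb_p$-vector space and $U = L$ is compact. The dual of $U$ is a discrete $\Fb_p$-vector space, whence $U \cong C_p^\kappa$. A linear complement to the open subgroup $U$ is discrete, and so $A \cong C_p^\kappa \oplus C_p^{(\kappa')}$ as a topological group. If one summand is finite, it can be absorbed into the other. Thus $A$ is one of the first four groups in (i).

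Now suppose that $A$ is torsion-free. For every prime $p$, the subgroup $pA$ is nonzero and characteristic, hence dense. By Theorem~\ref{thm:structure}(ii) we may write
\[
U = \Rb^r \times \widehat{\Qb}^{\kappa} \times \prod_p \Zb_p^{\kappa_p}.
\]

\emph{Case 1: $r > 0$ or $\kappa > 0$.} The identity component of $A$ is $\Rb^r \times \widehat{\Qb}^{\kappa}$, and the largest compact subgroup of this component is $\widehat{\Qb}^{\kappa}$. Both are closed and characteristic in $A$. Hence $A = \widehat{\Qb}^{\kappa}$ if $\kappa > 0$, and $A = \Rb^r$ otherwise.

\emph{Case 2: $U = \{0\}$.} Here $A$ is discrete, so $pA = A$ for every $p$. Being torsion-free, $A$ is a nonzero countable $\Qb$-vector space, and so is isomorphic to $\Qb^n$ or $\Qb^{(\aleph_0)}$.

\emph{Case 3: $r = \kappa = 0$, and $\kappa_p > 0$ for some $p$.} Consider the characteristic subgroup
\[
P = \{a \in A \mid p^ka \to 0 \text{ as } k \to \infty\}.
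\]
Since $p$ is a unit in $\Zb_q$ for every prime $q \neq p$, we have $P \cap U = \Zb_p^{\kappa_p}$. So $P$ is nonzero. It is also closed, because it meets the open subgroup $U$, and hence each coset of $U$, in a closed set. Therefore $P = A$. It follows that $U = \Zb_p^{\kappa_p}$ and that $A/U$ is a $p$-group, and Proposition~\ref{prop:Qp} gives $A \cong \Qb_p(\kappa_p)$.
\end{proof}

\end{document}
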